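\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fu}{\mathfrak u}
\newcommand{\M}{\mathrm M}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\bCh}{\overline{\mathrm{Ch}}}
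\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Scr}{\mathrm{Scr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\EqB}{\mathcal Eq\mathcal B}

\begin{document}

\begin{center}{\large\bf A compactification of the moduli of representations\\ with Borel mold}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\scriptsize
{\bf Abstract.}
For any group or monoid, we embed the moduli of representations with Borel mold as an open subscheme into a moduli scheme of ``complete representations'' over $\Z$. In the finitely generated case this scheme is projective over the scheme of diagonal characters. For free monoids and free groups it is smooth over $\Z$, and its boundary has simple normal crossings. The construction extends to parabolic molds and to split reductive groups. For the latter we determine, in the free case, exactly the primes at which a smooth normal crossings compactification exists.
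\end{quote}

\begin{quote}\scriptsize
2020 {\it Mathematics Subject Classification}. Primary 14D22; Secondary 14D20, 14M27, 20M30.
\end{quote}

\bigskip

The character variety identifies representations with the same composition factors. To keep them apart, Nakamoto \cite{Borel} sorted representations by their {\it mold}, the subalgebra of the matrix ring that they generate. He treated the Borel mold, which is the algebra of upper triangular matrices. His main theorem \cite[Theorem 2.19]{Borel} says that, for any group or monoid $\Gamma$, the Zariski sheaf of equivalence classes of representations of degree $n$ with Borel mold is a separated scheme $\Ch_n(\Gamma)_B$ over $\Z$, of finite type if $\Gamma$ is finitely generated. The remaining molds of degree $2$ were treated in \cite{deg2}.

The diagonal characters give a morphism from $\Ch_n(\Gamma)_B$ to the affine scheme $\Ch_1(\Gamma)^n$. For the free monoid of rank $m$, Nakamoto and Torii \cite{NT} showed that it is a bundle over the configuration space of $\mathbb A^m$, with fibre $(\PP^{m-2})^{n-1}\times(\mathbb A^{m-1})^{(n-1)(n-2)/2}$. So it fails to be proper for two reasons: two characters can collide, and the entries far from the diagonal can go to infinity. The purpose of this paper is to supply the missing limits.

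We introduce {\it complete representations with Borel mold}, and we strengthen Nakamoto's theorem as follows. Complete representations have a separated moduli scheme over $\Z$ which contains $\Ch_n(\Gamma)_B$ as an open subscheme, and which is {\it projective} over $\Ch_1(\Gamma)^n$ when $\Gamma$ is finitely generated (Theorem \ref{main}). For free monoids and free groups it is {\it smooth over $\Z$ with simple normal crossings boundary}, in every degree (Theorem \ref{free}). The matrix ring may be replaced by any split reductive group $G$. Then smoothness holds away from an explicit finite set of primes, and this set is optimal: at the excluded primes the moduli has no smooth normal crossings compactification at all (Theorem \ref{primes}). For every parabolic mold we obtain a similar compactification over the moduli of the absolutely irreducible diagonal blocks (Theorem \ref{parabolic}). We do not compactify the moduli of those blocks, and we do not treat other molds.

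Several earlier ideas enter. Collisions of characters are recorded by a variant of the screens of Fulton and MacPherson \cite{FM}. For free $\Gamma$ this gives an integral form of the wonderful models of \cite{DP}, \cite{Ul}, \cite{Li}, and our use of toric varieties follows \cite{DG}. Building the moduli in layers goes back to \cite{NT}. Matrix multiplication with degenerate structure constants appears in the generalized matrix algebras of \cite{BC}. In characteristic $0$, and under hypotheses on stabilizers, Hoskins and Jackson \cite{HJ} construct quotients by parabolic groups in stages, together with projective completions; see \cite{HHJ} and \cite{CM} for recent forms of non-reductive invariant theory. We know of no earlier modular compactification of $\Ch_n(\Gamma)_B$ that is smooth for free $\Gamma$ in all degrees. The main new step is to degenerate the Borel subgroup and the group acting on it by conjugation at two different rates. The rates are chosen so that the degeneration parameters satisfy no relations and no limit object has automorphisms.

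\medskip

Throughout, $\Gamma$ is a group or a monoid, and ``locally'' refers to the Zariski topology. We write $\PP(\cQ)$ for the scheme of invertible quotients of a quasi-coherent sheaf $\cQ$. A closed subset of a smooth scheme over a ring $\Lambda$ is an {\it SNC divisor} if any $j$ of its irreducible components, taken reduced, meet in a scheme that is smooth over $\Lambda$ and is empty or of pure codimension $j$.

\section{Borel mold and screens}

In this section we describe representations with Borel mold in terms of roots, and we introduce screens.

\begin{notation}
Let $G$ be either the multiplicative monoid $\M_n$ over $\Z$ or a split reductive group scheme over $\Z$. In the first case, let $B$, $D$, $U$ consist of the upper triangular, the diagonal and the upper unitriangular matrices, and put $G_\ad={\rm PGL}_n$. In the second case, let $B$ be a Borel subgroup with split maximal torus $D$ and unipotent radical $U$, and let $G_\ad$ be the adjoint group. Let $B_\ad=T_\ad\ltimes U$ be the corresponding Borel subgroup of $G_\ad$, and let $\Phi$ be the set of positive roots. We write $\beta\le\alpha$ if $\alpha-\beta$ is a non-negative combination of simple roots.

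We write a point of $B$ as $(d,x)$, with $d\in D$ and $x=(x_\alpha)_{\alpha\in\Phi}$. For $\M_n$ this means $d+\sum_{i<j}x_{ij}E_{ij}$, and for $\alpha=(i,j)$ we put $\lambda_\alpha(d)=d_i$ and $\mu_\alpha(d)=d_j$. For a reductive group it means $(\prod u_\alpha(x_\alpha))d$, with fixed parametrizations $u_\alpha$ of the root subgroups taken in a fixed order, and we put $\lambda_\alpha=\alpha$ and $\mu_\alpha=1$.
\end{notation}

In both cases, multiplication and conjugation have the form
\begin{align}
[(d,x)(d',x')]_\alpha&=\lambda_\alpha(d)x'_\alpha+\mu_\alpha(d')x_\alpha+P_\alpha(d,d';x,x'),\label{mult}\\
[(1,v)(d,x)(1,v)^{-1}]_\alpha&=x_\alpha+(\mu_\alpha(d)-\lambda_\alpha(d))v_\alpha+R_\alpha(d;v,x).\label{conj}
\end{align}
Here $P_\alpha$ and $R_\alpha$ are polynomials whose coefficients are regular functions on $D\times D$ and $D$. Each of their monomials has at least two factors, and the indices of the factors add up to $\alpha$. Indeed, both operations are $T_\ad$-equivariant, and the linear terms are found by setting one argument to zero. Moreover $P_\alpha$ vanishes if $x=0$ or $x'=0$, and $R_\alpha$ vanishes if $v=0$. For simple $\alpha$ we have $P_\alpha=R_\alpha=0$.

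Given a homomorphism $\chi:\Gamma\to D(X)$, we abbreviate $\lambda_\alpha(\chi(\gamma))$ and $\mu_\alpha(\chi(\gamma))$ to $\lambda_\alpha(\gamma)$ and $\mu_\alpha(\gamma)$, and we put
\[
\partial_\alpha(\gamma):=\mu_\alpha(\gamma)-\lambda_\alpha(\gamma).
\]

\begin{definition}\label{nondeg}
A homomorphism $(\chi,x):\Gamma\to B(X)$ is {\it nondegenerate} if the following hold over the residue field of each point of $X$:
\begin{enumerate}
\item[(i)] for each $\alpha\in\Phi$, the function $\partial_\alpha$ on $\Gamma$ is not identically zero;
\item[(ii)] for each simple $\alpha$, the function $x_\alpha$ is not a scalar multiple of $\partial_\alpha$.
\end{enumerate}
A homomorphism $\Gamma\to G(X)$ is a {\it representation with Borel mold} if it is locally $G_\ad$-conjugate to a nondegenerate one. We denote by $\EqB(\Gamma,G)$ the Zariski sheafification of
\[
X\mapsto\{\text{representations with Borel mold on }X\}/G_\ad(X).
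\]
\end{definition}

By (\ref{conj}), nondegeneracy is preserved by $B_\ad(X)$.

\begin{lemma}\label{borel}
{\rm(a)} For $G=\M_n$, a homomorphism $\rho:\Gamma\to B(X)$ is nondegenerate if and only if it generates the sheaf of upper triangular matrices. Hence $\EqB(\Gamma,\M_n)$ is the sheaf considered in \cite{Borel}.

{\rm(b)} If $g\in G_\ad(X)$ conjugates a nondegenerate homomorphism $\rho$ to another one, then $g\in B_\ad(X)$.
\end{lemma}

\begin{proof}
(a) By Nakayama's lemma we may work over a field. If $\rho(\Gamma)$ spans the upper triangular matrices, then the entries of $\rho$ on and above the diagonal are linearly independent functions on $\Gamma$. This gives (i) and (ii). Conversely, assume (i) and (ii), and let $A$ be the span of $\rho(\Gamma)$. Distinct characters are linearly independent, so $A$ maps onto the algebra of diagonal matrices. The kernel is nilpotent, so the $E_{ii}$ lift to orthogonal idempotents $e_i\in A$. After conjugating by the unitriangular matrix $\sum e_iE_{ii}$, we may assume $e_i=E_{ii}$. Now (ii) gives $E_{i,i+1}\in A$ for all $i$, and $A$ is the whole algebra.

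(b) For $\M_n$, the element $g$ normalizes the algebra of upper triangular matrices, whose normalizer is $B_\ad$ by \cite[Corollary 1.10]{Borel}. Let $G$ be reductive, and let $Z\subseteq(G/B)_X$ be the fixed point scheme of $\rho(\Gamma)$. Both $B$ and $g^{-1}Bg$ are sections of $Z$, so it suffices to show that $Z$ equals the section $B$. The ideal of this section in $Z$ is of finite type, and the section is flat over $X$. By Nakayama's lemma we may therefore work over an algebraically closed field.

Suppose that $\rho(\Gamma)$ lies in a second Borel subgroup. By the Bruhat decomposition, after conjugation by $U$ it lies in $B\cap\sigma B\sigma^{-1}$ for some $\sigma\ne1$ in the Weyl group. Then $x_\alpha=0$ for a simple root $\alpha$ with $\sigma^{-1}\alpha<0$, contrary to (ii). So $Z$ has one point. Its tangent space is the space of $\Gamma$-invariants of ${\rm Lie}\,G/{\rm Lie}\,B$. This is zero, because the composition factors $(\alpha\circ\chi)^{-1}$ are non-trivial by (i).
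\end{proof}

Let $Y$ be a scheme and $(I_\alpha)_{\alpha\in\Phi}$ a finite family of quasi-coherent ideals. For $\emptyset\ne F\subseteq\Phi$, put $I_F=\sum_{\alpha\in F}I_\alpha$, and let $Z_F$ be its zero scheme.

\begin{definition}
A {\it screen} on a scheme $X$ consists of a morphism $f:X\to Y$ and invertible quotients $\varphi_F:f^*I_F\to\cN_F$, for $\emptyset\neq F\subseteq\Phi$, such that
\begin{enumerate}
\item[(S1)] the natural map $f^*I_F\to\cO_X$ factors through $\varphi_F$;
\item[(S2)] for $F'\subseteq F$, the map $f^*I_{F'}\to f^*I_F\to\cN_F$ factors through $\varphi_{F'}$.
\end{enumerate}
We write $t_\alpha:\cN_\alpha\to\cO_X$ for the map given by (S1) for $F=\{\alpha\}$.
\end{definition}

Each condition asks that a map from the kernel of an invertible quotient to a line bundle be zero. Hence screens are represented by a closed subscheme $\Scr(Y)$ of the fibre product of the $\PP(I_F)$ over $Y$. It is separated over $Y$, projective over $Y$ if $Y$ is noetherian, and isomorphic to $Y$ over the complement of $\bigcup Z_\alpha$. The zero scheme of $t_\alpha$ is the preimage of $Z_\alpha$.

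In \S2 and \S3 we take the affine scheme $Y=\Hom(\Gamma,D)$, and we let $I_\alpha$ be generated by the $\partial_\alpha(\gamma)$, $\gamma\in\Gamma$. For $G=\M_n$ we have $Y=\Ch_1(\Gamma)^n$, and the $Z_\alpha$ are the diagonals. A screen gives a homomorphism $\chi:\Gamma\to D(X)$ and sections $\delta_\alpha(\gamma):=\varphi_\alpha(\partial_\alpha(\gamma))$. These sections generate $\cN_\alpha$, and they satisfy
\begin{equation}\label{delta}
t_\alpha\delta_\alpha(\gamma)=\partial_\alpha(\gamma),\qquad
\delta_\alpha(\gamma\gamma')=\lambda_\alpha(\gamma)\delta_\alpha(\gamma')+\mu_\alpha(\gamma')\delta_\alpha(\gamma).
\end{equation}
The second identity holds because it holds for $\partial_\alpha$ in $I_\alpha$.

\section{Construction of the moduli of complete representations}

We begin by inserting parameters into (\ref{mult}) and (\ref{conj}). For $\alpha,\varepsilon\in\Phi$ put
\[
[\alpha:\varepsilon]:=\max\{k\in\Z_{\ge0}\mid k\varepsilon\le\alpha\}.
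\]
If $\alpha=\beta_1+\dots+\beta_k$, then $[\alpha:\varepsilon]\ge\sum_i[\beta_i:\varepsilon]$. Equality holds for simple $\varepsilon$, since then $[\alpha:\varepsilon]$ is the coefficient of $\varepsilon$ in $\alpha$.

\begin{definition}
Let $q_\varepsilon$ be indeterminates. We obtain $P^\flat_\alpha$ and $R^\flat_\alpha$ from $P_\alpha$ and $R_\alpha$ by multiplying each monomial with indices $\beta_1,\dots,\beta_k$ by
\[
\prod_{\varepsilon<\alpha}q_\varepsilon^{\,[\alpha:\varepsilon]-\sum_i[\beta_i:\varepsilon]}.
\]
Only the $q_\varepsilon$ with $\varepsilon$ non-simple occur.
\end{definition}

Fix a screen on $X$ and line bundles $\cA_\alpha$ on $X$, for $\alpha\in\Phi$. Put
\[
\cK_\alpha:=\bigotimes_{\varepsilon<\alpha}\cA_\varepsilon^{\otimes[\alpha:\varepsilon]},\qquad
\cM_\alpha:=\cA_\alpha\otimes\cK_\alpha,\qquad
\cL_\alpha:=\cN_\alpha\otimes\cM_\alpha.
\]
Fix also maps $s_\alpha:\cK_\alpha\to\cL_\alpha$, with $s_\alpha=0$ for simple $\alpha$. The composite
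\[
\cK_\alpha\xrightarrow{\ s_\alpha\ }\cL_\alpha\xrightarrow{\ t_\alpha\ }\cM_\alpha
\]
is multiplication by a section of $\cA_\alpha$, which we substitute for $q_\alpha$. If the arguments of index $\beta$ are sections of $\cM_\beta$, then the values of $P^\flat_\alpha$ and $R^\flat_\alpha$ are sections of $\cK_\alpha$. For a family $y$ of sections $y_\beta$ of $\cL_\beta$, we write $ty=(t_\beta y_\beta)_\beta$.

\begin{lemma}\label{laws}
{\rm(a)} The set $\widehat B:=D(X)\times\prod_\alpha H^0(X,\cL_\alpha)$ is a monoid under $(d,y)(d',y')=(dd',y'')$, where
\[
y''_\alpha=\lambda_\alpha(d)y'_\alpha+\mu_\alpha(d')y_\alpha+s_\alpha P^\flat_\alpha(d,d';ty,ty').
\]
An element $(d,y)$ is invertible if $d$ is.

{\rm(b)} The set $\widehat U:=\prod_\alpha H^0(X,\cM_\alpha)$ is a group under
\[
(ww')_\alpha=w_\alpha+w'_\alpha+q_\alpha P^\flat_\alpha(1,1;w,w').
\]

{\rm(c)} Let $\chi$ be the homomorphism given by the screen. Then $\widehat U$ acts on the set of homomorphisms $(\chi,y):\Gamma\to\widehat B$ by
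\[
(w\cdot y)_\alpha(\gamma)=y_\alpha(\gamma)+\delta_\alpha(\gamma)w_\alpha+s_\alpha R^\flat_\alpha(\chi(\gamma);w,ty(\gamma)).
\]
\end{lemma}

\begin{proof}
The sections $s_\alpha$ and $t_\alpha$ may be zero divisors, so we first derive universal identities, regarding the $q_\varepsilon$ as indeterminates. Define operations $(d,z)*(d',z')$ and $w\star(d,z)$ by the right hand sides of (\ref{mult}) and (\ref{conj}), with $P_\alpha$ and $R_\alpha$ replaced by $q_\alpha P^\flat_\alpha$ and $q_\alpha R^\flat_\alpha$. Put $b_\alpha=\prod q_\varepsilon^{[\alpha:\varepsilon]}$, the product being over the non-simple $\varepsilon$. Once the $q_\varepsilon$ are inverted, the substitution $z_\alpha=b_\alpha x_\alpha$, $w_\alpha=b_\alpha v_\alpha$ turns these operations into multiplication and conjugation in $B$. Indeterminates are not zero divisors. Hence, already before the inversion, $*$ is associative, $(w*w')\star z=w\star(w'\star z)$, and $w\star(z*z')=(w\star z)*(w\star z')$. Here we abbreviate $(d,z)$, $(d',z')$, $(d'',z'')$, $(1,w)$ to $z$, $z'$, $z''$, $w$.

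In the $\alpha$-components of these three identities, the terms without the factor $q_\alpha$ cancel. Dividing by $q_\alpha$ and omitting the index $\alpha$, we obtain
\begin{gather}
\mu(d'')P^\flat(z,z')+P^\flat(z*z',z'')=\lambda(d)P^\flat(z',z'')+P^\flat(z,z'*z''),\label{id1}\\
(\mu(d)-\lambda(d))P^\flat(w,w')+R^\flat(w*w',z)=R^\flat(w',z)+R^\flat(w,w'\star z),\label{id2}\\
\begin{split}
P^\flat(z,z')&+R^\flat(w,z*z')\\
&=\lambda(d)R^\flat(w,z')+\mu(d')R^\flat(w,z)+P^\flat(w\star z,w\star z').
\end{split}\label{id3}
\end{gather}

Now return to $X$, where we may trivialize all line bundles locally. We have $t(yy')=ty*ty'$, and $t(w\cdot y)=w\star ty$ by (\ref{delta}). Substitute $ty$, $ty'$, $ty''$ for $z$, $z'$, $z''$, and apply $s_\alpha$. Then (\ref{id1}) gives the associativity in (a). Since $q_\alpha\delta_\alpha=s_\alpha\partial_\alpha$, identity (\ref{id2}) gives $(ww')\cdot y=w\cdot(w'\cdot y)$. Identity (\ref{id3}) and the second formula of (\ref{delta}) show that $w\cdot y$ is multiplicative. The law in (b) is $*$ itself. The units are $(1,0)$ and $0$, and $0$ acts trivially. Left and right inverses are found by solving for one component at a time, in order of height. In particular $(1,0)$ is the only idempotent of $\widehat B$ over $1\in D$, so a multiplicative lift of $\chi$ preserves the unit.
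\end{proof}

\begin{definition}\label{complete}
A {\it complete representation with Borel mold} of $\Gamma$ on $X$ consists of a screen, line bundles $\cA_\alpha$ and maps $s_\alpha$ as above, and a homomorphism $(\chi,y):\Gamma\to\widehat B$, subject to the following condition for each $\alpha\in\Phi$:
\begin{enumerate}
\item[$(*)_\alpha$] over the residue field of each point where $s_\alpha$ vanishes, the function $y_\alpha$ on $\Gamma$ is not a multiple of $\delta_\alpha$.
\end{enumerate}
The action of $\widehat U$ preserves this condition. An {\it equivalence} between complete representations $(\cA,s,y)$ and $(\cA',s',y')$ with the same screen is a pair $(w,g)$, where $w\in\widehat U$ and $g$ is a family of isomorphisms $g_\alpha:\cA_\alpha\to\cA'_\alpha$ carrying $s$ to $s'$ and $w\cdot y$ to $y'$. By Lemma \ref{laws}, equivalences can be composed and inverted. We denote by $\overline{\EqB}(\Gamma,G)$ the Zariski sheafification of the functor of equivalence classes.
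\end{definition}

\begin{example}
For $G=\M_3$, the functions $y_{12}$ and $y_{23}$ satisfy the usual cocycle conditions, while
\[
y_{13}(\gamma\gamma')=\chi_1(\gamma)y_{13}(\gamma')+y_{13}(\gamma)\chi_3(\gamma')+s_{13}t_{12}t_{23}\,y_{12}(\gamma)y_{23}(\gamma').
\]
One may add to $y_{13}$ any multiple of $\delta_{13}$. This function plays the role of $(\chi_3-\chi_1)/t_{13}$, and it remains non-zero when $\chi_1$ and $\chi_3$ collide.
\end{example}

Enumerate $\Phi=\{\alpha_1,\dots,\alpha_\ell\}$ so that the heights do not decrease. The $\alpha$-components of all our formulas involve only roots $\le\alpha$. So we may keep the screen and discard the data $\cA,s,y,w,g$ with indices $\alpha_{j+1},\dots,\alpha_\ell$. This defines {\it objects of level $j$} and their equivalences, and Lemma \ref{laws} holds at each level. Let $C_j$ be the Zariski sheaf of equivalence classes of objects of level $j$. Thus $C_0=\Scr(Y)$ and $C_\ell=\overline{\EqB}(\Gamma,G)$.

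Let $\xi$ be an object of level $j-1$ on $X$, and put $\alpha=\alpha_j$. The line bundle $\cK_\alpha$ and its sections
\[
p(\gamma,\gamma'):=P^\flat_\alpha(\chi(\gamma),\chi(\gamma');ty(\gamma),ty(\gamma'))
\]
are determined by $\xi$. Let $\cE$ be the quotient of $\cK_\alpha\oplus\bigoplus_{\gamma\in\Gamma}\cO_Xe_\gamma$ by the relations
\[
e_{\gamma\gamma'}=\lambda_\alpha(\gamma)e_{\gamma'}+\mu_\alpha(\gamma')e_\gamma+p(\gamma,\gamma'),
\]
where the summand $\cK_\alpha$ is omitted if $\alpha$ is simple. By (\ref{delta}), sending $\cK_\alpha$ to $0$ and $e_\gamma$ to $\delta_\alpha(\gamma)$ defines a surjection $\cE\to\cN_\alpha$. Define $\cQ$ by the exact sequence
\begin{equation}\label{seq}
0\to\cQ\to\cE\to\cN_\alpha\to0.
\end{equation}
The sequence splits locally, so it commutes with base change. If $\Gamma$ is finitely generated, then $\cE$ is of finite type, and hence so is $\cQ$.

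\begin{proposition}\label{tower}
An object of level $j$ has no non-trivial self-equivalence. For $\xi$ as above, we have $C_j\times_{C_{j-1}}X\cong\PP(\cQ)$, and $\cL_\alpha$ corresponds to $\cO(1)$.
\end{proposition}

\begin{proof}
The first assertion is clear for level $0$. We assume it for level $j-1$. Let $X'$ be an $X$-scheme, and pull back $\xi$ and (\ref{seq}) to $X'$. Choosing $\cA_\alpha$ is the same as choosing $\cL_\alpha$. A pair $(s_\alpha,y_\alpha)$ satisfying the $\alpha$-component of the multiplication rule is the same as a linear map $\cE\to\cL_\alpha$. At a point, this map vanishes on $\cQ$ if and only if $s_\alpha=0$ and $y_\alpha$ is a multiple of $\delta_\alpha$. Hence the extensions of $\xi$ to level $j$ are the maps $\cE\to\cL_\alpha$ that are surjective on $\cQ$.

The fibre product is the sheafification of the functor of classes of objects of level $j$ whose truncation is equivalent to $\xi$. Each such class contains an extension of $\xi$, because an equivalence of level $j-1$ can be prolonged by $w_\alpha=0$ and $g_\alpha={\rm id}$. An equivalence between two extensions of $\xi$ is trivial at level $j-1$, by the induction hypothesis. Its term $R^\flat_\alpha$ therefore vanishes. So it adds to $\cE\to\cL_\alpha$ a composite
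\[
\cE\to\cN_\alpha\xrightarrow{\ w_\alpha\ }\cL_\alpha,
\]
and then applies an isomorphism of the target. Locally, each invertible quotient of $\cQ$ extends to $\cE$, uniquely up to such a composite. This identifies the fibre product with $\PP(\cQ)$.

Finally, a self-equivalence of level $j$ is of the form just described. It fixes the surjection $\cQ\to\cL_\alpha$, so $g_\alpha={\rm id}$. Then $w_\alpha=0$, since $\cE\to\cN_\alpha$ is surjective.
\end{proof}

Next we find the ordinary representations among the complete ones.

\begin{proposition}\label{open}
The subsheaf of $\overline{\EqB}(\Gamma,G)$ on which all $t_\alpha$, and all $s_\alpha$ with $\alpha$ non-simple, are invertible is isomorphic to $\EqB(\Gamma,G)$.
\end{proposition}

\begin{proof}
A screen with all $t_\alpha$ invertible is just a homomorphism $\chi$ satisfying Definition \ref{nondeg}(i). For non-simple $\varepsilon$, trivialize $\cA_\varepsilon$ by $q_\varepsilon$. Equivalences respect these trivializations. For simple $\varepsilon$, choose a local trivialization of $\cA_\varepsilon$. Now $P^\flat_\alpha=P_\alpha$ and $R^\flat_\alpha=R_\alpha$, so the data amount to a homomorphism $(\chi,ty):\Gamma\to B(X)$. The conditions $(*)_\alpha$ become Definition \ref{nondeg}(ii). An element $w$ acts as conjugation by $(1,w)\in U(X)$. The $g_\varepsilon$ with $\varepsilon$ simple act as conjugation by the element of $T_\ad(X)$ on which the simple roots take these values. Hence our subsheaf is the sheaf of $B_\ad$-conjugacy classes of nondegenerate homomorphisms. By Lemma \ref{borel}(b), this is $\EqB(\Gamma,G)$.
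\end{proof}

We can now prove the main theorem. For $G=\M_n$ it contains \cite[Theorem 2.19]{Borel}.

\begin{theorem}\label{main}
Let $\Gamma$ be a group or a monoid, and let $G$ be $\M_n$ or a split reductive group over $\Z$.
\begin{enumerate}
\item The sheaf $\overline{\EqB}(\Gamma,G)$ is represented by a separated scheme $\bCh(\Gamma,G)_B$ over $\Z$.
\item The sheaf $\EqB(\Gamma,G)$ is represented by an open subscheme $\Ch(\Gamma,G)_B$ of it, the non-vanishing locus of a section of a line bundle.
\item If $\Gamma$ is finitely generated, then $\bCh(\Gamma,G)_B$ is projective over $\Hom(\Gamma,D)$, which is affine and of finite type over $\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $C_{j-1}$ is a scheme. Its identity morphism comes locally from objects of level $j-1$. By Proposition \ref{tower}, the sheaf $C_j$ is covered by open subfunctors of the form $\PP(\cQ)$. So it is a scheme, separated over $C_{j-1}$. This proves (1).

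The objects defined locally on $C_j$ are related on overlaps by unique equivalences. Hence the $\cA_\alpha$ and the $s_\alpha$ glue to line bundles and maps on $C_j$. Now (2) follows from Proposition \ref{open}, by taking the product of the sections named there.

If $\Gamma$ is finitely generated, then $\cQ$ is of finite type. So $C_j\to C_{j-1}$ is proper, and $\cL_{\alpha_j}$ is relatively ample. Since $C_0$ is projective over the noetherian affine scheme $Y$, so is $C_\ell$.
\end{proof}

The valuative criterion gives the following reduction theorem. It requires no extension of the base.

\begin{corollary}
Let $\Gamma$ be finitely generated, and let $A$ be a valuation ring with quotient field $K$. A nondegenerate homomorphism $(\chi,x):\Gamma\to B(K)$ with $\chi(\Gamma)\subseteq D(A)$ extends, up to equivalence, to a unique complete representation over $A$. \qed
\end{corollary}

\begin{remark}
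For arbitrary $\Gamma$, the open subscheme need not be dense. For the commutative monoid $\mathbb N^2$ and $G=\M_2$ it is empty, whereas there are complete representations with $\chi_1=\chi_2$.
\end{remark}

\section{Free monoids and free groups}

In this section $\Gamma$ is the free monoid or the free group on $\gamma_1,\dots,\gamma_m$, with $m\ge2$. For reductive $G$, let $\nu_G$ be the product of the primes $p$ such that $X^*(D)/\Z F$ has $p$-torsion for some $F\subseteq\Phi$, where $X^*(D)$ is the character group. For $\M_n$ put $\nu_G=1$. For example, $\nu_G=1$ for ${\rm GL}_n$ and ${\rm PGL}_n$, and $\nu_G=2$ for ${\rm SL}_2$. Put $\Lambda=\Z[1/\nu_G]$.

\begin{theorem}\label{free}
The scheme $\bCh(\Gamma,G)_B$ is a tower of projective bundles over $\Scr(Y)$, with a fibre $\PP^{m-2}$ for each simple root and a fibre $\PP^{m-1}$ for each other positive root. Over $\Lambda$ it is smooth, and the complement of $\Ch(\Gamma,G)_B$ is an SNC divisor. For $G=\M_n$ this holds over $\Z$.
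\end{theorem}

\begin{proof}
The ideal $I_\alpha$ is generated by the $\partial_\alpha(\gamma_k)$. So the $\delta_\alpha(\gamma_k)$ define a surjection $\cO^m\to\cN_\alpha$ on $\Scr(Y)$. Its kernel $\cV_\alpha$ is a vector bundle of rank $m-1$.

Let $\alpha=\alpha_j$, and consider $\cE$ as in (\ref{seq}). By Lemma \ref{laws}(a), for any $s_\alpha$ the values $y_\alpha(\gamma_k)$ can be prescribed freely, and they determine $y_\alpha$. This is true after every base change. Hence $\cE\cong\cO^m$ for simple $\alpha$, and $\cE\cong\cK_\alpha\oplus\cO^m$ otherwise. Thus $\pi:C_j\to C_{j-1}$ is the projective bundle of the vector bundle $\cQ_\alpha:=\pi_*\cL_\alpha$.

Where $s_\alpha=0$, the group $\widehat U$ changes $y_\alpha$ only by multiples of $\delta_\alpha$. So on the zero scheme of $s_\alpha$, the $y_\alpha(\gamma_k)$ give a globally defined surjection $\cV_\alpha\to\cL_\alpha$, which identifies this scheme with $\PP(\cV_\alpha)$. Therefore $\cQ_\alpha=\cV_\alpha$ for simple $\alpha$. Otherwise we have an exact sequence on $C_{j-1}$,
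\begin{equation}\label{ext}
0\to\cK_\alpha\to\cQ_\alpha\to\cV_\alpha\to0,
\end{equation}
and $\{s_\alpha=0\}$ is the bundle of hyperplanes $\PP(\cV_\alpha)\subset\PP(\cQ_\alpha)$.

The scheme $Y$ is an affine space or a split torus. For $\M_n$ the same holds for each $Z_F$. For reductive $G$, the scheme $Z_F$ is the diagonalizable group with character group $(X^*(D)/\Z F)^m$, which is smooth over $\Lambda$. By Proposition \ref{scr} in the appendix, $\Scr(Y)$ is smooth over $\Lambda$, and $\{\prod t_\alpha=0\}$ is an SNC divisor in it. Each step of the tower pulls back the boundary along a projective bundle and possibly adds a bundle of hyperplanes. This preserves the SNC property.
\end{proof}

We next compactify the direction of the characters as well. A closed subscheme $Z$ is {\it transversal} to an SNC divisor $E$ if $Z$ is smooth over the base and, at each point of $Z$, the equations of the components of $E$ through that point have independent relative differentials on $Z$.

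\begin{lemma}\label{infinity}
Suppose that $G$ is reductive, or that $G=\M_n$ and $\Gamma$ is the free monoid. Over $\Lambda$, the scheme $Y$ is the complement of an SNC divisor $E$ in a smooth projective scheme $\overline Y$ carrying ideals $\overline I_\alpha$ that extend the $I_\alpha$, such that:
\begin{enumerate}
\item the zero scheme of each $\overline I_F$ is transversal to $E$;
\item the map $\cO^m\to I_\alpha$ given by the $\partial_\alpha(\gamma_k)$ extends to a surjection $\cO^m\to\overline I_\alpha\otimes\cH_\alpha$, where $\cH_\alpha$ is a line bundle trivialized on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\M_n$ we have $Y=\mathbb A^{mn}$, and the $\partial_\alpha(\gamma_k)$ are differences of coordinates. Take $\overline Y=\PP^{mn}$, the ideals generated by these linear forms, and $\cH_\alpha=\cO(1)$.

For reductive $G$ we have $\partial_\alpha(\gamma_k)=1-a_{\alpha k}$, where $a_{\alpha k}$ is a character of the torus $Y$. Choose a smooth projective fan such that on each cone, and for each $\alpha$, the linear forms $0,a_{\alpha1},\dots,a_{\alpha m}$ are totally ordered. Such a fan is obtained by cutting a projective fan with hyperplanes and resolving. Let $\overline Y$ be the associated toric scheme. The fractional ideal $\cH_\alpha=(1,a_{\alpha1},\dots,a_{\alpha m})$ is invertible. Put
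\[
\overline I_\alpha=\cH_\alpha^{-1}\cdot(1-a_{\alpha1},\dots,1-a_{\alpha m}).
\]
Then (2) holds.

Let $z$ be a point in the orbit of a cone $\sigma$. At $z$, each $a_{\alpha k}$ is a unit, or vanishes, or has a vanishing inverse. If the last case occurs, then $\cH_\alpha$ is generated at $z$ by such an $a_{\alpha k}$, and $\overline I_\alpha$ contains the unit $a_{\alpha k}^{-1}-1$. If it does not occur but some $a_{\alpha k}$ vanishes, then $\overline I_\alpha$ contains the unit $1-a_{\alpha k}$. So if $\overline I_F$ vanishes at $z$, then all $a_{\alpha k}$ with $\alpha\in F$ lie in $\sigma^\perp$. The chart of $\sigma$ is $\mathbb A^c\times T'$, with $X^*(T')=\sigma^\perp$. In this chart $\overline I_F$ defines $\mathbb A^c\times Z'$, where $Z'$ is a diagonalizable group whose character group embeds in $(X^*(D)/\Z F)^m$. Hence $Z'$ is smooth over $\Lambda$, and (1) follows.
\end{proof}

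\begin{theorem}\label{primes}
Over $\Z[1/\nu_G]$, the moduli $\Ch(\Gamma,G)_B$ is the complement of an SNC divisor in a smooth projective scheme. If a prime $p$ divides $\nu_G$, then $\Ch(\Gamma,G)_B\otimes\Z_{(p)}$ is not the complement of an SNC divisor in any smooth proper scheme over $\Z_{(p)}$.
\end{theorem}

\begin{proof}
For a group $\Gamma$ we have $\Ch(\Gamma,\M_n)_B=\Ch(\Gamma,{\rm GL}_n)_B$. So we may assume that Lemma \ref{infinity} applies. Work over $\Lambda$, and put $\overline C_0=\Scr(\overline Y)$. By Proposition \ref{scr} it is smooth and projective, and the complement of $Y^\circ:=Y\setminus\bigcup Z_\alpha$ in it is an SNC divisor. By Lemma \ref{infinity}(2), each $\cV_\alpha$ extends to a vector bundle $\overline\cV_\alpha$ on $\overline C_0$.

Suppose that we have a tower of projective bundles $\overline C_{j-1}$ over $\overline C_0$ whose restriction over $Y$ is $C_{j-1}$. Let $H$ be the pull-back of $E$ to it, and put $\alpha=\alpha_j$. For simple $\alpha$, put $\overline C_j=\PP(\overline\cV_\alpha)$. Otherwise extend $\cK_\alpha$ to a line bundle $\overline\cK_\alpha$ on the regular scheme $\overline C_{j-1}$. Since $C_{j-1}$ is the complement of the effective Cartier divisor $H$, we have
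\[
H^1(C_{j-1},\cV_\alpha^\vee\otimes\cK_\alpha)=\varinjlim_e H^1(\overline C_{j-1},\overline\cV_\alpha^{\,\vee}\otimes\overline\cK_\alpha(eH)).
\]
Hence, for some $e$, the sequence (\ref{ext}) extends to an exact sequence
\[
0\to\overline\cK_\alpha(eH)\to\overline\cQ_\alpha\to\overline\cV_\alpha\to0 .
\]
Put $\overline C_j=\PP(\overline\cQ_\alpha)$, and add $\PP(\overline\cV_\alpha)$ to the boundary. Then $\overline C_\ell$ is the required compactification.

Now let $p$ divide $\nu_G$, so that $G$ is reductive. We use the virtual Poincar\'e polynomial $h(V)\in\Z[u]$ of a variety over $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, which is defined by Deligne's weights \cite{De}. It is additive for decompositions into locally closed subsets, and multiplicative for products. For smooth proper $V$ it is the Poincar\'e polynomial of $l$-adic cohomology. Suppose that a compactification over $\Z_{(p)}$ exists. Apply smooth and proper base change to it and to all intersections of its boundary components. By inclusion and exclusion, the two geometric fibres of $\Ch(\Gamma,G)_B\otimes\Z_{(p)}$ have the same $h$. By the proof of Theorem \ref{free}, the moduli is a tower of locally trivial $\PP^{m-2}$-bundles and $\mathbb A^{m-1}$-bundles over $Y^\circ$. So the two geometric fibres of $Y^\circ$ have the same $h$ too.

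Let $r$ be the rank of $D$. For $F\subseteq\Phi$, let $\Sigma_F$ be the saturation of $\Z F$ in $X^*(D)$. Let $c_F=[\Sigma_F:\Z F]$, and let $c'_F$ be the prime-to-$p$ part of $c_F$. In characteristic $0$,
\[
h(Y^\circ)=\sum_{F\subseteq\Phi}(-1)^{|F|}c_F^m\,(u^2-1)^{m(r-{\rm rk}\,F)},
\]
and in characteristic $p$ the same formula holds with $c'_F$. Hence for each $k$,
\begin{equation}\label{zero}
\sum_{{\rm rk}\,F=k}(-1)^{|F|}\big(c_F^m-(c'_F)^m\big)=0.
\end{equation}
Choose $k$ to be the rank of some $F$ with $p\mid c_F$. The number $c_F^m-(c'_F)^m$ counts the homomorphisms $\theta:\Sigma_F\to(\mathbb Q/\Z)^m$ that kill $F$ and have order divisible by $p$. So the left side of (\ref{zero}) equals
\[
\sum_{(\Sigma,\theta)}\ \ \sum_{F\subseteq\Phi\cap\ker\theta,\ {\rm rk}\,F=k}(-1)^{|F|}.
\]
Here $\Sigma$ runs over the saturated sublattices of rank $k$, and $\theta:\Sigma\to(\mathbb Q/\Z)^m$ runs over the homomorphisms of order divisible by $p$ for which $\Phi\cap\ker\theta$ has rank $k$. There is at least one such pair, by the choice of $k$. Each inner sum is the M\"obius number of the lattice of subspaces spanned by subsets of $\Phi\cap\ker\theta$, which is a geometric lattice of rank $k$. By Rota's theorem \cite[\S7]{Ro}, such a number is non-zero and has sign $(-1)^k$. This contradicts (\ref{zero}).
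\end{proof}

\section{The parabolic case}

In this section $\Gamma$ is finitely generated and $n=n_1+\dots+n_r$. As in \cite{Borel}, a representation has {\it parabolic mold of type} $(n_1,\dots,n_r)$ if the algebra that it generates is locally conjugate to the algebra of block upper triangular matrices of this type. Put
\[
Y:=\prod_i{\rm Rep}_{n_i}(\Gamma)_{\rm air},\qquad S:=\prod_i\Ch_{n_i}(\Gamma)_{\rm air},
\]
where the factors are the schemes of absolutely irreducible representations and their moduli. We use the result of \cite{air} that $S$ is separated and of finite type over $\Z$, and that $Y\to S$ is a principal bundle under $\prod{\rm PGL}_{n_i}$.

Let $D=\prod\M_{n_i}$, and let $\Phi=\{(i,j)\mid i<j\}$ be the set of positive roots of ${\rm GL}_r$. For $\alpha=(i,j)$, let $\fu_\alpha$ be the trivial bundle of $n_i\times n_j$ matrices. Let $\lambda_\alpha(d)$ be left multiplication by $d_i$, and let $\mu_\alpha(d)$ be right multiplication by $d_j$. Then (\ref{mult}) and (\ref{conj}) hold for block triangular matrices, with $x_\alpha,v_\alpha\in\fu_\alpha$. So do their consequences (\ref{id1})--(\ref{id3}). The one new point is that $\partial_\alpha(\gamma)$ is now an endomorphism of $\fu_\alpha$, and a collision makes these endomorphisms vanish jointly in only one direction.

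Let $J_\alpha\subseteq\fu_\alpha^\vee$ be the sum of the images of the transposes of the $\partial_\alpha(\gamma)$ on $Y$. After any base change, the dual of $\fu_\alpha^\vee/J_\alpha$ is the sheaf of intertwiners from $\chi_j$ to $\chi_i$. By Schur's lemma, $\fu_\alpha^\vee/J_\alpha$ is locally generated by one element. Let $I_\alpha$ be its annihilator. In a suitable local basis of $\fu_\alpha^\vee$ we have
\[
J_\alpha=\cO_Y^{\,n_in_j-1}\oplus I_\alpha.
\]
A nowhere vanishing intertwiner is invertible. Hence $X\to Y$ factors through $Z_\alpha$ if and only if $\chi_i$ and $\chi_j$ are locally conjugate on $X$.

Take a screen on $X$ for the ideals $I_\alpha$. Let $\cW_\alpha^\vee$ be the quotient of $f^*J_\alpha$ by the image of $(\ker\varphi_\alpha)\otimes\fu_\alpha^\vee$ under the pull-back of the multiplication $I_\alpha\otimes\fu_\alpha^\vee\to J_\alpha$. By (S1), it is locally $\cO_X^{\,n_in_j-1}\oplus\cN_\alpha$. Let $\cW_\alpha$ be its dual. The inclusion $J_\alpha\to\fu_\alpha^\vee$, the multiplication, and the transpose $\fu_\alpha^\vee\to J_\alpha$ of $\partial_\alpha(\gamma)$ induce maps
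\[
\tau_\alpha:\fu_\alpha\to\cW_\alpha,\qquad
\tau'_\alpha:\cW_\alpha\to\fu_\alpha\otimes\cN_\alpha^{-1},\qquad
\delta_\alpha(\gamma):\cW_\alpha\to\fu_\alpha.
\]
Locally $\tau_\alpha={\rm diag}(1,\dots,1,t_\alpha)$ and $\tau'_\alpha={\rm diag}(t_\alpha,\dots,t_\alpha,1)$. Thus
\begin{equation}\label{tau}
\tau'_\alpha\tau_\alpha=t_\alpha,\qquad
\delta_\alpha(\gamma)\tau_\alpha=\partial_\alpha(\gamma),\qquad
t_\alpha\delta_\alpha(\gamma)=\partial_\alpha(\gamma)\tau'_\alpha.
\end{equation}
The second formula of (\ref{delta}) still holds, and the images of the transposes of the $\delta_\alpha(\gamma)$ generate $\cW_\alpha^\vee$.

Take $\cA_\alpha$ and $s_\alpha$ as in \S2. Define $\widehat B$ by the same formula, now with $y_\alpha$ a section of $\fu_\alpha\otimes\cL_\alpha$. Let $\widehat U$ consist of the families of sections $w_\alpha$ of $\cW_\alpha\otimes\cL_\alpha$, and put
\begin{align*}
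(ww')_\alpha&=w_\alpha+w'_\alpha+\tau_\alpha s_\alpha P^\flat_\alpha(1,1;\tau'w,\tau'w'),\\
(w\cdot y)_\alpha(\gamma)&=y_\alpha(\gamma)+\delta_\alpha(\gamma)w_\alpha+s_\alpha R^\flat_\alpha(\chi(\gamma);\tau'w,ty(\gamma)).
\end{align*}
By (\ref{tau}) we have $\tau'(ww')=\tau'w*\tau'w'$ and $t(w\cdot y)=\tau'w\star ty$. Applying $s_\alpha$ and $\tau_\alpha s_\alpha$ to (\ref{id1}) gives the associativity of $\widehat B$ and of $\widehat U$. Applying $s_\alpha$ to (\ref{id2}) and (\ref{id3}), and using $\delta_\alpha\tau_\alpha=\partial_\alpha$ and the second formula of (\ref{delta}), shows that we have an action on homomorphisms. So Lemma \ref{laws} holds.

We define complete representations with parabolic mold, and their equivalences, as in Definition \ref{complete}. In $(*)_\alpha$, a multiple of $\delta_\alpha$ now means a function $\gamma\mapsto\delta_\alpha(\gamma)w_\alpha$. Let $\widetilde C$ be the Zariski sheaf of equivalence classes. The group $\prod{\rm GL}_{n_i}$ acts on it by conjugation, since it preserves the $I_\alpha$ and all the formulas are equivariant.

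\begin{theorem}\label{parabolic}
The \'etale sheaf quotient $\widetilde C/\prod{\rm GL}_{n_i}$ is a scheme, projective over $\prod\Ch_{n_i}(\Gamma)_{\rm air}$. It has an open subscheme which represents the \'etale sheaf of ${\rm PGL}_n$-conjugacy classes of representations with parabolic mold of type $(n_1,\dots,n_r)$. If $\Gamma$ is a free monoid or a free group of rank $m\ge2$, then the quotient is smooth over $\Z$, and the complement of this open subscheme is an SNC divisor.
\end{theorem}

\begin{proof}
In the definition of $\cE$, replace each $\cO_Xe_\gamma$ by a copy of $\fu_\alpha^\vee$, and impose the multiplication rule entry by entry. The $\delta_\alpha(\gamma)$ give a surjection $\cE\to\cW_\alpha^\vee$. Let $\cQ$ be its kernel. The proof of Proposition \ref{tower} used only that (\ref{seq}) splits locally and that $w_\alpha$ runs over the maps from its last term to $\cL_\alpha$. Both facts remain true. As in Theorem \ref{main}, it follows that $\widetilde C$ is a projective scheme over $Y$. A suitable tensor product $\cL$ of powers of the $\cN_F$ and the $\cA_\alpha$ is relatively ample.

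The action of $\prod{\rm GL}_{n_i}$ lifts to these line bundles. A central element $(c_i)$ multiplies $y_{ij}$ by $c_i/c_j$. So does the equivalence with $g_{i,i+1}=c_i/c_{i+1}$ and all other components trivial. Hence the centre acts trivially on $\widetilde C$, and by a character on $\cL$. Raise $\cL$ to the power $n_1\cdots n_r$, and twist the action by powers of the determinants so that the centre acts trivially. We obtain a relatively ample line bundle linearized for $\prod{\rm PGL}_{n_i}$. Faithfully flat descent is effective for schemes with a relatively ample line bundle \cite[VIII, 7.8]{SGA}. So $\widetilde C$ descends along $Y\to S$ to a projective $S$-scheme, and this scheme is the quotient.

As in Proposition \ref{open}, the locus in $\widetilde C$ where the $t_\alpha$ and the non-simple $s_\alpha$ are invertible classifies certain block triangular representations, modulo the unipotent radical and the centre of $\prod{\rm GL}_{n_i}$. They are those for which, at each point, the diagonal blocks are absolutely irreducible and pairwise non-isomorphic, and no $x_{i,i+1}$ is a coboundary.

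These are exactly the representations that generate the block triangular algebra. Necessity is clear. For sufficiency we may work over a field. The algebra $A$ generated by the representation maps onto $D$ by the density theorem. By the Wedderburn--Malcev theorem, $A$ contains $D$ after a unipotent conjugation. Then $A\cap\fu_{i,i+1}$ is a non-zero sub-bimodule of the simple $D$-bimodule $\fu_{i,i+1}$, so $A$ is the whole algebra. The normalizer of this algebra in ${\rm PGL}_n$ is the parabolic subgroup \cite[Corollary 1.10]{Borel}. The second assertion follows.

Let $\Gamma$ be free. Then $Y$ is smooth over $\Z$. Each $Z_F$ is smooth by the infinitesimal criterion: for each connected component of the graph with edge set $F$, lift one of the representations $\chi_i$ and the matrices conjugating it to the others. So Proposition \ref{scr} applies. As in Theorem \ref{free}, $\cE$ is $(\fu_\alpha^\vee)^m$ or $\cK_\alpha\oplus(\fu_\alpha^\vee)^m$. Hence $\widetilde C$ is a tower of projective bundles over $\Scr(Y)$, in which each non-simple $s_\alpha$ cuts out a bundle of hyperplanes. Thus $\widetilde C$ is smooth with SNC boundary. These properties descend along the quotient map, which is smooth and surjective with geometrically connected fibres.
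\end{proof}

\section{Appendix}

Here we prove the smoothness of the scheme of screens, which was used in \S3 and \S4. The argument is the usual one for wonderful models (cf. \cite{Li}). We include it because we need it for the functor of screens, and over a ring $\Lambda=\Z[1/\nu]$.

\begin{proposition}\label{scr}
Let $Y$ be smooth and of finite type over $\Lambda$, and let $E\subset Y$ be an SNC divisor, possibly empty. Let $(I_\alpha)_{\alpha\in\Phi}$ be a finite family of ideals such that every $Z_F$ is transversal to $E$. Then $\Scr(Y)$ is smooth over $\Lambda$, and the preimage of $E\cup\bigcup Z_\alpha$ is an SNC divisor.
\end{proposition}

\begin{proof}
We use induction on $|\Phi|$. The case $\Phi=\emptyset$ is trivial. Note first that an index $\alpha$ with $I_\alpha=\cO_Y$ can be dropped without changing $\Scr(Y)$. Indeed, for $F\ni\alpha$ the quotient $\varphi_F$ is then an isomorphism, and (S2) for $F'\subseteq F$ is (S1) for $F'$.

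Let $\pi:Y'\to Y$ be the blow-up of $Z_\Phi$. It equals $\PP(I_\Phi)$, since $Z_\Phi$ is regularly embedded. Put
\[
J=I_\Phi\cO_{Y'},\qquad I'_\alpha=J^{-1}\cdot I_\alpha\cO_{Y'},\qquad E'=\pi^{-1}(E\cup Z_\Phi).
\]
Then $I'_F=J^{-1}\cdot I_F\cO_{Y'}$ for all $F$, and $I'_\Phi=\cO_{Y'}$. Fix $F$. Near a point of $Z_\Phi$ there are \'etale coordinates $x_k$ over $\Lambda$ such that $I_F=(x_1,\dots,x_a)$ and $I_\Phi=(x_1,\dots,x_b)$ with $a\le b$, and such that the components of $E$ are given by some of the $x_k$ with $k>b$. On the chart $J=(x_i)$, put $x'_k=x_k/x_i$ for $k\le b$. Then $I'_F=(x'_1,\dots,x'_a)$. This is the unit ideal if $i\le a$. Otherwise it is generated by coordinates different from those that define $E'$. So $Y'$, $E'$ and the $I'_\alpha$ satisfy the hypotheses again.

We claim that $\Scr(Y)=\Scr(Y')$. Given a screen over $f:X\to Y$, the quotient $\varphi_\Phi$ defines a lift $f':X\to Y'$ with $\cN_\Phi=f'^*J$. Work in the chart above, and trivialize $\cN_\Phi$ by $x_i$. By (S2) there is a map $c:\cN_F\to\cO_X$ with $c(\varphi_F(x_k))=x'_k$ for $k\le a$. Hence
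\[
x'_k\,\varphi_F(x_l)=x'_l\,\varphi_F(x_k)\qquad(k,l\le a).
\]
The relations among $x'_1,\dots,x'_a$ on $Y'$ are generated by the Koszul relations, because these elements form a regular sequence or include $1$. Therefore $\varphi_F$ factors through the surjection $f^*I_F\to f'^*(J\otimes I'_F)$. This gives an invertible quotient
\[
\varphi'_F:f'^*I'_F\to\cN_F\otimes\cN_\Phi^{-1}.
\]
Condition (S1) for $\varphi'_F$ is (S2) for $F\subseteq\Phi$, and (S2) for the $\varphi'_F$ follows from (S2) for the $\varphi_F$. Conversely, a screen for $Y'$ gives one for $Y$, by twisting with $J$ and composing with the surjections above. The two constructions are inverse to each other, which proves the claim.

Since $\sum I'_\alpha=\cO_{Y'}$, the scheme $Y'$ is covered by open sets on each of which some $I'_\alpha$ is the unit ideal. There we drop $\alpha$ and apply the induction hypothesis. Finally, $E'\cup\bigcup Z'_\alpha$ is the preimage of $E\cup\bigcup Z_\alpha$, where $Z'_\alpha$ is the zero scheme of $I'_\alpha$. This gives the assertion about the boundary.
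\end{proof}

\end{document}
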